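\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On sets of odd size defining few ordinary lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=17pt

\begin{abstract}
Let $\mathcal S$ be a set of $n$ points in the real projective plane, not all collinear, with $n$ odd. We prove that $\mathcal S$ spans at least $\frac12(n-1)-u$ ordinary lines, where $u$ measures the failure of a local matching condition at the lines with four or more points. Nothing is assumed about the size of $n$, and the examples of Kelly--Moser and McKee attain equality with $u=0$. In particular, the Dirac--Motzkin bound $\lfloor n/2\rfloor$ holds for every $n$ when no four points are collinear. We do not prove the Dirac--Motzkin conjecture in general.
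\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the article of Ball and Jimenez \cite{BJ} on sets with few ordinary solids, and the article of Green and Tao \cite{GT} on which it builds. Let $\mathcal S$ be a set of $n$ points in ${\mathbb P}^2({\mathbb R})$, not all collinear. We write $t_k$ for the number of lines incident with exactly $k$ points of $\mathcal S$. Such a line is {\em ordinary} if $k=2$ and {\em rich} if $k\geqslant 4$. The question behind both articles goes back to Dirac \cite{Dirac} and Motzkin \cite{Motzkin}, and is usually stated as follows.

\begin{conjecture}\label{DM}
For every $n$, we have $t_2\geqslant\lfloor n/2\rfloor$.
\end{conjecture}

Melchior \cite{Melchior} deduced $t_2\geqslant 3$ from Euler's formula. Kelly and Moser \cite{KM} proved $t_2\geqslant\frac37n$, and Csima and Sawyer \cite{CS} improved this to $t_2\geqslant\frac6{13}n$ for $n\neq7$. Green and Tao proved Conjecture~\ref{DM} for sufficiently large $n$, by showing that a set with few ordinary lines lies mostly on a cubic curve. The structure theorems in higher dimensions of Ball \cite{Ball}, Ball and Jimenez \cite{BJ} and Lin and Swanepoel \cite{LS} also need $n$ to be large.

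In this article we reach the constant $\frac12$ by an argument which uses no algebraic curves and no lower bound on $n$. The price is an error term coming from the rich lines, which we now define.

Two lines spanned by $\mathcal S$ are {\em adjacent at} $p\in\mathcal S$ if both contain $p$ and they are consecutive in the cyclic order of the spanned lines through $p$. A rich line with $k$ points has $k-3$ {\em places}. An {\em assignment} fills some of these places with distinct ordinary lines, in such a way that the ordinary lines assigned to a rich line $\ell$ are adjacent to $\ell$ at distinct points. By Melchior's inequality there are at most $t_2-3$ places in all, so there are always enough ordinary lines. The only issue is whether they lie next to the rich lines.

\begin{theorem}\label{main}
Let $\mathcal S$ be a set of $n$ points in ${\mathbb P}^2({\mathbb R})$, not all collinear, with $n$ odd. If some assignment leaves $u$ places empty, then
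$$
t_2\geqslant\tfrac12(n-1)-u.
$$
\end{theorem}

We also obtain two statements in which assignments do not appear.

\begin{theorem}\label{pure}
Let $\mathcal S$ be a finite set of points in ${\mathbb P}^2({\mathbb R})$, not all collinear. There are at most $t_2+1$ points $p\in\mathcal S$ such that every spanned line through $p$ has exactly three points of $\mathcal S$.
\end{theorem}

\begin{theorem}\label{nofour}
Conjecture~\ref{DM} holds for every $n$ if no four points of $\mathcal S$ are collinear.
\end{theorem}

These results fall short of Conjecture~\ref{DM}. We cannot remove the term $u$, and we prove nothing new for even $n$. For large odd $n$, the bound in \cite{GT} is stronger. What is gained is an inequality which holds for all odd $n$ and is attained by both known sets with fewer than $n/2$ ordinary lines.

Like Melchior, we apply Euler's formula in the dual plane, but we apply it to the region between every pair of lines. The resulting identities evaluate a quadratic form whose only positive terms come from the ordinary lines. We then compare signatures, as in Witsenhausen's proof of the theorem of Graham and Pollak \cite{GP}.

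\section{Two examples}

The example of Kelly and Moser \cite{KM} consists of the vertices of a triangle, the midpoints of its sides and its centroid. Here $n=7$, $t_2=3$ and there are no rich lines. The vertices and the centroid lie only on three-point lines. Thus, equality holds in Theorems~\ref{main}, \ref{pure} and \ref{nofour}.

For the example of McKee \cite{CM}, take two regular pentagons $ABCDE$ and $ABC'D'E'$ with a common side. Add the midpoint $M$ of $AB$ and the points at infinity $I$, $J$, $K$, $L$ of the lines $MD$, $DE$, $AB$, $CD$ respectively. Here $n=13$, the ordinary lines are
$$
AI,\quad BI,\quad DK,\quad D'K,\quad MJ,\quad ML,
$$
and the rich lines are $DMD'I$, $IJKL$ and $AMBK$. These three are adjacent to $AI$ at $I$, to $DK$ at $K$ and to $MJ$ at $M$ respectively. Hence, we can take $u=0$, and equality holds in Theorem~\ref{main}.

\section{The graph associated with a set of lines}

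Represent each $p\in\mathcal S$ by a vector of ${\mathbb R}^3$, also denoted by $p$, and let $p^*$ be the great circle of the unit sphere orthogonal to it. These circles cut out a graph $\Gamma$ on the sphere. A line with $k\geqslant2$ points of $\mathcal S$ corresponds to an antipodal pair of vertices, each lying on $k$ circles. We call $k$ their {\em multiplicity}. Two lines are adjacent at $p$ if and only if a vertex of one is joined to a vertex of the other by an edge on $p^*$. Since $\mathcal S$ is not collinear, every face has at least three sides.

Give a vertex of multiplicity $k$ the weight $\kappa=3-k$, and a face with $j$ sides the weight $\kappa=3-j$. Only the vertices of ordinary lines have positive weight.

The following lemma is the usual combinatorial Gauss--Bonnet formula.

\begin{lemma}\label{disc}
Let $\Omega$ be an open disc bounded by a cycle $C$ of $\Gamma$. For a vertex $v$ of $C$, let $c_v$ be the number of corners at $v$ of faces contained in $\Omega$. The total weight of the vertices and faces in $\Omega$ is
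$$
3+\tfrac12\sum_{v\in C}(c_v-3).
$$
\end{lemma}

\begin{proof}
Suppose that $\Omega$ contains $V$ vertices, $E$ edges and $F$ faces, so that $V-E+F=1$. Let $s$ be the sum of the multiplicities of these vertices. Counting the ends of the edges gives
$$
2E=2s+\sum_{v\in C}(c_v-1).
$$
The faces have $2E+|C|$ sides in total. Therefore, the weight is
$$
3V-s+3F-2E-|C|=3+E-s-|C|=3+\tfrac12\sum_{v\in C}(c_v-3).
$$
\end{proof}

Let $X$ be a set containing one member of each antipodal pair of vertices and one member of each antipodal pair of faces. On the whole sphere the multiplicities sum to the number of edges, and the numbers of sides sum to twice that. Euler's formula gives total weight $6$, and so we have Melchior's identity
\begin{equation}\label{melchior}
\sum_{x\in X}\kappa(x)=3.
\end{equation}

For a vertex, edge or face $x$, let $\sigma_p(x)\in\{-1,0,1\}$ be the sign on $x$ of the scalar product with $p$. For $p,q\in\mathcal S$, define
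$$
\Theta_{pq}=\sum_{x\in X}\kappa(x)\sigma_p(x)\sigma_q(x).
$$
This does not depend on the choice of $X$. Although the sum is over the whole graph, its value can be read off locally.

\begin{lemma}\label{theta}
Let $p$ and $q$ be distinct points of $\mathcal S$.
\begin{enumerate}[(i)]
\item We have $\Theta_{pp}=3+\sum_\ell(|\ell\cap\mathcal S|-3)$, where $\ell$ runs over the spanned lines through $p$.
\item Let $v\in p^*\cap q^*$ have multiplicity $k$, and let $j$ be the number of corners at $v$ in the lune $\sigma_p=\sigma_q=1$. Then $\Theta_{pq}=2j-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), remove from \eqref{melchior} the vertices on $p^*$.

For (ii), the vertices $\pm v$ divide $p^*$ into two open half-circles. These are antipodal, so their vertices have the same total weight $b_p$. Define $b_q$ in the same way. We apply Lemma~\ref{disc} to the lune $\sigma_p=\sigma_q=1$. It has $j$ corners at each of $\pm v$, and at any other boundary vertex the number of corners is the multiplicity. Hence, its weight is
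$$
3+(j-3)-\tfrac12(b_p+b_q)=j-\tfrac12(b_p+b_q).
$$
The lune $\sigma_p=1$, $\sigma_q=-1$ has $k-j$ corners at $v$, so its weight is $k-j-\frac12(b_p+b_q)$. These two lunes contain exactly one member of each antipodal pair on which $\sigma_p\sigma_q\neq0$. Thus, $\Theta_{pq}$ is the difference of their weights.
\end{proof}

\section{A quadratic form}

Throughout this section $n$ is odd and an assignment is fixed.

If an ordinary line is assigned to a four-point line and they are adjacent at $p$, we say that the two lines form a {\em couple at $p$}. For each couple, choose an edge on $p^*$ joining a vertex of one line to a vertex of the other. We call this edge and its antipode {\em special}. No line belongs to two couples.

A point of a rich line $\ell$ is {\em used} if one of the ordinary lines assigned to $\ell$ meets $\ell$ there. A five-point line has at most two used points. We can therefore choose two unused points on it which are consecutive in the cyclic order of its five points. We call these its {\em kept} points.

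We now put marks on the points of $\mathcal S$ by the following rules.
\begin{enumerate}[(a)]
\item A spanned line with an even number of points puts one mark on each of its points, except that the two lines of a couple at $p$ put no mark on $p$.
\item A five-point line puts two marks on each of its points which is neither used nor kept.
\item A line with an odd number $k\geqslant7$ of points puts two marks on each of its unused points.
\end{enumerate}
Let $Z$ be the set of points with no mark.

\begin{lemma}\label{marks}
\begin{enumerate}[(i)]
\item Every point of $\mathcal S\setminus Z$ has at least two marks.
\item A spanned line through $p\in Z$ either has three points, or belongs to a couple at $p$, or is a five-point line of which $p$ is a kept point.
\item The line joining two points of $Z$ either has three points, or is a five-point line of which they are the kept points.
\end{enumerate}
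\end{lemma}

\begin{proof}
The numbers $|\ell\cap\mathcal S|-1$, for the spanned lines $\ell$ through $p$, sum to the even number $n-1$. So an even number of these lines have an even number of points. Couples remove marks in pairs, and (b) and (c) add them in pairs. This proves (i).

A used point of a line with at least five points is marked by the ordinary line assigned there, since that line is not in a couple. With this observation, (ii) follows from the rules. A line belongs to at most one couple, so (iii) follows from (ii).
\end{proof}

\begin{lemma}\label{signs}
The signs of the vectors representing $Z$ can be chosen so that, for all distinct $p,q\in Z$, the number $j$ in Lemma~\ref{theta}(ii) is $1$.
\end{lemma}

\begin{proof}
For $p\in Z$, consider the function $f_p=\prod_{r\in\mathcal S\setminus\{p\}}\sigma_r$ on the edges of $p^*$. As we go round $p^*$, it changes sign precisely at the vertices of even multiplicity. By Lemma~\ref{marks}(ii), these are the ends of the special edges on $p^*$, and no two special edges share an end. Hence, $f_p$ takes a single value $\varepsilon_p$ on the edges of $p^*$ which are not special.

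Replacing $p$ by $-p$ fixes $\varepsilon_p$ and changes the sign of $\varepsilon_q$ for every other $q\in Z$. If we do this simultaneously for all $p$ with $\varepsilon_p=-1$, then all the $\varepsilon_p$ become equal.

Let $v\in p^*\cap q^*$, where $p,q\in Z$ are distinct. By Lemma~\ref{marks}(iii), no special edge ends at $v$. The function $\prod_{r\in\mathcal S}\sigma_r$ alternates in sign on the $j$ corners at $v$ of the lune $\sigma_p=\sigma_q=1$. It equals $\varepsilon_p$ on the corner bordering $p^*$ and $\varepsilon_q$ on the corner bordering $q^*$. Thus, $j$ is odd.

If $v$ has multiplicity three, then $j\in\{1,2\}$. Otherwise, $p$ and $q$ are consecutive on a five-point line and $j\in\{1,4\}$. In both cases $j=1$.
\end{proof}

We fix this choice of signs. For $w\in{\mathbb R}^Z$ and a vertex or face $x$, let
$$
F(x)=\sum_{p\in Z}w_p\sigma_p(x).
$$
For a five-point line $\ell$ with kept points $a$ and $b$, let $G_\ell=w_a-w_b$, where $w_p$ is read as zero if $p\notin Z$.

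\begin{lemma}\label{form}
For all $w\in{\mathbb R}^Z$,
\begin{equation}\label{identity}
\sum_{x\in X}\kappa(x)F(x)^2-2\sum_\ell G_\ell^2=4\sum_{p\in Z}w_p^2-\Big(\sum_{p\in Z}w_p\Big)^2,
\end{equation}
where $\ell$ runs over the five-point lines.
\end{lemma}

\begin{proof}
The first sum is $\sum_{p,q\in Z}\Theta_{pq}w_pw_q$. In Lemma~\ref{theta}(i), a three-point line contributes $0$, a couple at $p$ contributes $-1+1$ and a five-point line contributes $2$. By Lemma~\ref{marks}(ii), $\Theta_{pp}$ is therefore $3$ plus twice the number of five-point lines through $p$.

By Lemmas~\ref{theta}(ii), \ref{marks}(iii) and \ref{signs}, we have $\Theta_{pq}=-1$ if $p$ and $q$ span a three-point line, and $\Theta_{pq}=-3$ if they are the kept points of a five-point line. After subtracting $2\sum G_\ell^2$, the matrix of the form has $3$ on the diagonal and $-1$ everywhere else.
\end{proof}

\section{Lower bounds on the number of ordinary lines}

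We prove a slightly stronger version of Theorem~\ref{main}, which also makes use of the faces. Given an assignment, we may {\em attach} some of the unassigned ordinary lines to faces in $X$. We require that each is attached to a single face, that one of its two vertices is a vertex of that face, and that a face with $j$ sides receives at most $j-3$ lines. An ordinary line which is neither assigned nor attached is {\em free}.

\begin{lemma}\label{Zbound}
Suppose that $n$ is odd, that there are $f$ free ordinary lines, and that $g$ five-point lines have both of their places filled. Then $|Z|\leqslant f+g+1$.
\end{lemma}

\begin{proof}
Impose the following $f+g+1$ linear conditions on $w\in{\mathbb R}^Z$. We ask that $\sum w_p=0$, that $F$ vanishes at the vertices of each free ordinary line and, for each of the $g$ five-point lines, that $F$ vanishes at the vertices of one of the two lines assigned to it. It suffices to show that these force $w=0$. The right-hand side of \eqref{identity} is now $4\sum w_p^2$, so we need only show that the left-hand side is at most zero.

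The positive terms on the left are the terms $F(x)^2$, where $x$ is a vertex of an ordinary line. Those of the free lines vanish. We offset the others against negative terms. Since $F(-x)^2=F(x)^2$, we may use either member of an antipodal pair.

Suppose that the line of $x$ is attached to a face $y$, with $x$ a vertex of $y$. Both points of the line are marked, so no circle $p^*$ with $p\in Z$ passes through $x$. Hence, $F(x)=F(y)$. At most $-\kappa(y)$ lines are attached to $y$, so their terms are offset by $\kappa(y)F(y)^2$.

Suppose now that the line of $x$ is assigned to a line $\ell$ with $k$ points, and that they are adjacent at $p$. Let $y$ be a vertex of $\ell$ joined to $x$ by an edge on $p^*$. The other point of the ordinary line is marked, and no circle crosses the interior of the edge. Therefore,
\begin{equation}\label{same}
\sigma_r(x)=\sigma_r(y)\quad\text{for all } r\in Z\setminus\ell.
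\end{equation}

If $k=4$, then $Z\cap\ell\subseteq\{p\}$ and $\sigma_p(x)=\sigma_p(y)=0$. If $k\geqslant6$, then $Z\cap\ell$ is empty. In either case $F(x)=F(y)$, and the terms of the at most $k-3$ lines assigned to $\ell$ are offset by $\kappa(y)F(y)^2$.

If $k=5$, then $Z\cap\ell\subseteq\{a,b\}$, where $a$ and $b$ are the kept points, and $x$ is on neither $a^*$ nor $b^*$. If both $a$ and $b$ are in $Z$ then, by Lemma~\ref{signs}, each of the two lunes on which $\sigma_a=\sigma_b$ has just one corner at $y$. So $p^*$ does not meet these open lunes, and $\sigma_a(x)=-\sigma_b(x)$. Whichever of $a$ and $b$ lie in $Z$, it follows from \eqref{same} that $F(x)=F(y)\pm G_\ell$. Thus,
$$
F(x)^2\leqslant2F(y)^2+2G_\ell^2.
$$
By our conditions, at most one of the lines assigned to $\ell$ has a non-zero term. This term is offset by $\kappa(y)F(y)^2-2G_\ell^2$.

No negative term has been used twice, so the left-hand side of \eqref{identity} is at most zero.
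\end{proof}

\begin{theorem}\label{full}
Let $\mathcal S$ be a set of $n$ points in ${\mathbb P}^2({\mathbb R})$, not all collinear, with $n$ odd. If an assignment leaves $u$ places empty and $h$ of the remaining ordinary lines are attached to faces, then
$$
n\leqslant2t_2+2u-h+1.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{marks}(i), $n-|Z|$ is at most half the total number of marks. An unassigned ordinary line puts two marks. Consider a rich line with $k$ points to which $i\leqslant k-3$ ordinary lines are assigned. Half the number of marks put by these $i+1$ lines is
$$
\begin{cases}
2 & \text{if } k=4,\\
i+(3-i)=3 & \text{if } k=5,\\
i+\frac12k & \text{if $k\geqslant6$ is even},\\
i+(k-i)=k & \text{if $k\geqslant7$ is odd}.
\end{cases}
$$
This is at most $2(k-3)$ in each case, and it is one less than $2(k-3)$ when $k=5$. Writing $P=\sum_{k\geqslant4}(k-3)t_k$ for the number of places, we get
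$$
n-|Z|\leqslant f+h+2P-t_5.
$$
Since $g\leqslant t_5$, Lemma~\ref{Zbound} gives $n\leqslant2f+h+2P+1$. Finally, $t_2=f+h+P-u$, and the theorem follows.
\end{proof}

Theorem~\ref{main} is the case $h=0$.

\begin{proof}[Proof of Theorem~\ref{pure}]
If there is such a point, then $n$ is odd. Assign and attach nothing. Every such point is in $Z$, and Lemma~\ref{Zbound} applies with $f=t_2$ and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nofour}]
There are no places, so for odd $n$ this is Theorem~\ref{main}. If $n$ is even, the three-point lines through a point cannot cover the other $n-1$ points. Hence, every point is on an ordinary line and $t_2\geqslant n/2$.
\end{proof}

The projection argument of Ball and Monserrat \cite{BM} carries Theorem~\ref{nofour} to higher dimensions. The hypothesis below holds for the elliptic curve examples in \cite{BJ}.

\begin{theorem}
Let $\mathcal S$ be a set of $n$ points spanning ${\mathbb P}^d({\mathbb R})$, $d\geqslant2$, such that any $d$ of them span a hyperplane and no hyperplane contains more than $d+1$ of them. The number of hyperplanes incident with exactly $d$ points of $\mathcal S$ is at least
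$$
\binom d2^{-1}\binom n{d-2}\left\lfloor\frac{n-d+2}2\right\rfloor.
$$
\end{theorem}

\begin{proof}
Projecting from any $d-2$ points of $\mathcal S$ gives $n-d+2$ distinct points which span a plane, no four of them collinear. Their ordinary lines correspond to the hyperplanes with exactly $d$ points which contain the chosen $d-2$. Apply Theorem~\ref{nofour}, and note that each such hyperplane is counted $\binom d2$ times.
\end{proof}

\section{Comments and conjectures}

In the plane we used only that the circles $p^*$ are centrally symmetric closed curves, any two of which cross in one antipodal pair of points. The dual forms of Theorems~\ref{main}, \ref{pure}, \ref{nofour} and \ref{full} therefore hold for arrangements of pseudolines, with $\sigma_p$ recording the side of the curve.

Theorem~\ref{full} also bears on the orchard problem. Suppose that $n$ is odd, that no four points are collinear, and that every face with $j$ sides can be given its full quota of $j-3$ ordinary lines. Then $h=t_2-3$ by \eqref{melchior}, and so $t_2\geqslant n-4$. Equivalently, $t_3\leqslant\frac16(n^2-3n+8)$. For $n=7$, $11$ and $19$ this gives $6$, $16$ and $52$, which are the numbers of three-point lines in the sporadic examples of Burr, Gr\"unbaum and Sloane \cite{BGS}.

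Two obstacles remain on the way to Conjecture~\ref{DM}. The first is the term $u$. Theorem~\ref{main} shows that in a counterexample of odd size the places cannot all be filled, but we were not able to rule this out. The second is parity. If $n$ is even, then every point lies on an odd number of lines with an even number of points. The set $Z$ is then empty and Lemma~\ref{form} says nothing, although Lemma~\ref{theta} remains true.

\begin{thebibliography}{99}

\bibitem{Ball} S. Ball, On sets defining few ordinary planes, {\it Discrete Comput. Geom.}, {\bf 60} (2018) 220--253.

\bibitem{BJ} S. Ball and E. Jimenez, On sets defining few ordinary solids, arXiv:1808.06388.

\bibitem{BM} S. Ball and J. Monserrat, A generalisation of Sylvester's problem to higher dimensions, {\it J. Geom.}, {\bf 108} (2017) 529--543.

\bibitem{BGS} S. A. Burr, B. Gr\"unbaum and N. J. A. Sloane, The orchard problem, {\it Geom. Dedicata}, {\bf 2} (1974) 397--424.

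\bibitem{CM} D. W. Crowe and T. A. McKee, Sylvester's problem on collinear points, {\it Math. Mag.}, {\bf 41} (1968) 30--34.

\bibitem{CS} J. Csima and E. T. Sawyer, There exist $6n/13$ ordinary points, {\it Discrete Comput. Geom.}, {\bf 9} (1993) 187--202.

\bibitem{Dirac} G. A. Dirac, Collinearity properties of sets of points, {\it Quart. J. Math.}, {\bf 2} (1951) 221--227.

\bibitem{GP} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching, {\it Bell System Tech. J.}, {\bf 50} (1971) 2495--2519.

\bibitem{GT} B. Green and T. Tao, On sets defining few ordinary lines, {\it Discrete Comput. Geom.}, {\bf 50} (2013) 409--468.

\bibitem{KM} L. M. Kelly and W. O. J. Moser, On the number of ordinary lines determined by $n$ points, {\it Canad. J. Math.}, {\bf 10} (1958) 210--219.

\bibitem{LS} A. Lin and K. Swanepoel, On sets defining few ordinary hyperplanes, {\it Discrete Anal.}, (2020) Paper No. 4, 34pp.

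\bibitem{Melchior} E. Melchior, \"Uber Vielseite der projektiven Ebene, {\it Deutsche Math.}, {\bf 5} (1941) 461--475.

\bibitem{Motzkin} T. Motzkin, The lines and planes connecting the points of a finite set, {\it Trans. Amer. Math. Soc.}, {\bf 70} (1951) 451--464.

\end{thebibliography}

\end{document}
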